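\documentclass[a4paper,USenglish]{lipics-v2021}
\usepackage{mathtools}
\newtheorem{problem}[theorem]{Problem}
\nolinenumbers
\hideLIPIcs

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Fac}{Fac}

\title{Intersection Problems for Iterated Morphisms}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\ccsdesc[500]{Theory of computation~Formal languages and automata theory}
\keywords{Decidability, D0L Systems, Equality Sets, Skolem Problem}

\begin{document}
\maketitle

\begin{abstract}
The intersection problem for D0L languages asks, given words $u,v$ and endomorphisms $g,g'$ of a free monoid, whether $g^n(u)=g'^m(v)$ for some $n$ and $m$. Equivalence and inclusion of D0L languages have been known to be decidable since the 1970s. We show that the intersection problem is also decidable, and that the intersection of two D0L languages is effectively a finite union of D0L languages. The main step is an algorithm that computes the equality set $\{n: g^n(u)=g'^n(v)\}$ as an ultimately periodic set. This solves, in effective form, a problem of Honkala. For HD0L sequences, where a further morphism is applied to each side, we show that emptiness of the equality set is Turing equivalent to the Skolem Problem. The results for D0L systems do not depend on decidability of the Skolem Problem.
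\end{abstract}

\section{Introduction}

A \emph{D0L sequence} is the orbit $u,g(u),g^2(u),\ldots$ of a word under an endomorphism of a free monoid, and a \emph{D0L language} is the set of terms of such a sequence. These are the basic objects in the theory of Lindenmayer systems~\cite{RS}. Culik and Fri\v{s}~\cite{CF} proved in 1977 that one can decide whether two D0L sequences are equal, which by a reduction of Nielsen~\cite{Nielsen} also settled the equivalence problem for D0L languages. Decidability of inclusion was proved by Ruohonen~\cite{RuoIncl}. Sequence equivalence remains decidable for \emph{HD0L sequences}, that is, for morphic images of D0L sequences (see~\cite{HonHDT}).

The problems above ask whether \emph{every} term of one sequence is matched in the other. Our subject is whether \emph{some} term is matched. The \emph{Intersection Problem} asks whether two D0L languages have a word in common. The \emph{Coincidence Problem} asks whether two sequences $(x_n)$ and $(y_n)$ agree at some index, that is, whether their \emph{equality set} $\{n:x_n=y_n\}$ is non-empty. For example, the D0L sequences $x_n=ba^{2^n}$ and $y_n=ba^{4n}$ coincide only at $n=4$, although their languages have infinitely many common words. The Coincidence Problem is the analogue for words of the Skolem Problem, which asks whether a linear recurrence sequence has a zero. In both problems the difficulty is to bound the isolated solutions.

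Ruohonen related questions of this type to zeros of linear recurrence sequences~\cite{RuoZeros}, in particular for systems with nonsingular incidence matrices~\cite{RuoNonsing}. Honkala studied periodicity and decidability questions for equality sets in~\cite{Hon12}. In~\cite{Hon17} he states as an open problem whether the equality set of two D0L sequences is always ultimately periodic. He proved this when the set contains an infinite arithmetic progression~\cite{Hon17} and when the alphabet is binary~\cite{Hon18}. To our knowledge, no algorithm was known for either the Intersection Problem or the Coincidence Problem for arbitrary D0L systems.

We prove that both problems are decidable. The equality set of two D0L sequences is ultimately periodic and can be computed in full, isolated elements included (Theorem~\ref{thm:main}). The intersection of two D0L languages is a computable finite union of D0L languages (Theorem~\ref{thm:inter}). No restriction is placed on the morphisms.

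For HD0L sequences the same algorithm computes the equality set using an oracle for the Skolem Problem, and the two problems are Turing equivalent (Theorem~\ref{thm:hard}). Several proofs that the Skolem Problem is decidable appeared in December 2026; see~\cite{Baccetti,JianHe,Krav}, and the account in~\cite{Krav} of the work of Alp\"oge et al.\ and of Goel. Combined with any of these, our reduction decides the Coincidence Problem for HD0L sequences. Our results on D0L systems do not use them.

The proof distinguishes \emph{tame} sequences, in which all exponential growth comes from powers of fixed words, from \emph{wild} ones. Tame sequences are compared by means of linear recurrences, and in the D0L case these recurrences have positive real roots, so their zeros are easily found. For wild sequences we use only recurrences that count letters. These are generated by non-negative matrices and so, on suitable residue classes, have a single dominant root. This orders the letters by rate of growth. The central result, Proposition~\ref{prop:locate}, says that the image of a wild letter can occur in the image of a word that grows no faster only at positions given by finitely many linear recurrences. It implies that in any coincidence at a large index the slowly growing parts of the two words face each other, which allows an induction on the rate of growth.

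\section{Mathematical Background}

Throughout, a \emph{constant} is a number that can be computed from the data fixed so far. The phrases ``bounded'' and ``for large $n$'', and all asymptotic notation, are effective in the same sense. To compute an ultimately periodic subset of $\N$ is to compute a description of it as a finite set together with finitely many arithmetic progressions.

A \emph{linear recurrence sequence} (LRS) of order at most $d$ is a sequence $\varphi\colon\N\to\Z$ satisfying $\varphi(n+d)=a_1\varphi(n+d-1)+\cdots+a_d\varphi(n)$ with $a_i\in\Z$. LRS are effectively closed under sums, products, shifts, partial sums, interleaving, and changes to finitely many terms. For $n\geq d$ the sequence is an \emph{exponential polynomial} $\sum_iP_i(n)\alpha_i^n$, where the $P_i$ are non-zero polynomials and the \emph{roots} $\alpha_i$ are distinct non-zero algebraic numbers. Conversely, an integer-valued exponential polynomial is an LRS. It is \emph{non-degenerate} if no quotient of distinct roots is a root of unity, and \emph{dominated} if exactly one root has maximal modulus. A square matrix is non-degenerate if its non-zero eigenvalues satisfy the former condition. Every integer matrix has a computable non-degenerate power.

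The \emph{Skolem Problem} asks whether a given LRS has a zero. By the Skolem--Mahler--Lech theorem, a non-zero non-degenerate exponential polynomial has finitely many zeros in $\N$. If it is integer-valued, they can be listed by applying a Skolem oracle to successive tails. If it is dominated, they are bounded by a constant and no oracle is needed.

The following is a form of Berstel's theorem~\cite{Berstel}. We use it as formulated by D'Costa, Ouaknine and Worrell~\cite{DOW}, who derive it from Perron--Frobenius theory and apply it to compute the set of non-negative powers of a matrix.

\begin{theorem}[Berstel]\label{thm:berstel}
Let $M$ be a non-degenerate matrix over $\N$ and let $x,y$ be vectors over $\N$. Then $(x^\top M^ny)_{n\geq0}$ is ultimately zero or dominated.
\end{theorem}

In the second case the sequence is asymptotic to $cn^d\lambda^n$ with $c>0$ and $\lambda\geq1$. If $\lambda=1$ it is ultimately a polynomial, since its $(d+1)$-th difference is an integer sequence tending to zero.

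The next result is needed only in Section~\ref{sec:inter}.

\begin{theorem}[Baker~\cite{Baker}, Masser~\cite{Masser}]\label{thm:baker}
Let $\lambda,\lambda',r$ be positive real algebraic numbers. There is a constant $\kappa$ such that, for $n,m\in\N$, the number $|\lambda^n\lambda'^{-m}-r|$ is zero or at least $(n+m+2)^{-\kappa}$. The set of $(n,m)\in\Z^2$ with $\lambda^n\lambda'^{-m}=r$ is empty or a coset of a subgroup, and can be computed.
\end{theorem}

We use two decidability results about morphisms.

\begin{theorem}[see~\cite{HonHDT}]\label{thm:equiv}
It is decidable whether two HD0L sequences agree at every index.
\end{theorem}

\begin{theorem}[Durand~\cite{Durand}, Mitrofanov~\cite{Mitrofanov}]\label{thm:durand}
Given morphisms $f,g$ and a letter $a$ such that $g(a)$ begins with $a$ and $\lim_k f(g^k(a))$ is an infinite word, it is decidable whether that word is ultimately periodic.
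\end{theorem}

Finally, for a finite set $\F$ of LRS write $\F(k):=\{\varphi(k):\varphi\in\F\}$.

\begin{lemma}\label{lem:const}
Given $\F$, there are constants $W$ and $D$ such that every integer $x$ lying in $\F(k)$ for $W$ consecutive values of $k$ satisfies $|x|\leq D$.
\end{lemma}
\begin{proof}
Let $d\geq1$ bound the orders of the members of $\F$. By van der Waerden's theorem we can choose $W$ so that the hypothesis gives some $\varphi\in\F$ that equals $x$ on a progression of $d+1$ indices, all at least $d$, with difference $r\leq W$. On the indices $k\geq d$ of that residue class modulo $r$, the sequence $\varphi-x$ is an exponential polynomial of order at most $d+1$. It has $d+1$ consecutive zeros and so vanishes identically. Hence $x=\varphi(k)$ for some $k<d+W$.
\end{proof}

\section{Sequences Generated by Morphisms}\label{sec:systems}

A \emph{system} consists of morphisms $g\colon A^*\to A^*$ and $f\colon A^*\to B^*$, where $A$ and $B$ are finite alphabets. We put
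\[h_k:=f\circ g^k,\qquad E(u,v):=\{n\in\N:h_n(u)=h_n(v)\}\quad(u,v\in A^*).\]
The HD0L sequences are those of the form $(h_k(u))_{k\geq0}$. By taking a disjoint union of alphabets, any two of them can be generated by one system. Thus every equality set has the form $E(u,v)$. The \emph{incidence matrix} of $g$ records the number of occurrences of each letter in each $g(a)$.

To \emph{restrict} a system is to choose $p\geq1$ and $r_0\geq0$ and pass to the $p$ systems $(g^p,h_r)$ with $r_0\leq r<r_0+p$. These generate the subsequences $(h_{r+pk}(u))_k$. The set $E(u,v)$ is recovered from their equality sets and $r_0$ direct comparisons.

If $\eta$ is a morphism from $B^*$ to a finite monoid, then the tuple $(\eta(h_k(a)))_{a\in A}$ determines the corresponding tuple for $k+1$. This gives the following standard facts.

\begin{proposition}\label{prop:reg}
For a regular language $L$, the set $\{k:h_k(u)\in L\}$ is ultimately periodic and computable. Given $\eta$ as above, we can restrict so that each $\eta(h_k(a))$ is independent of $k$.
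\end{proposition}

A letter is \emph{reachable} from a word $u$ if it occurs in $g^k(u)$ for some $k\geq0$. A letter $a$ is \emph{recurrent} if it occurs in $g^k(a)$ for some $k\geq1$, and \emph{branching} if it occurs at least twice in some $g^k(a)$.

\begin{definition}[Tame and wild]
A branching letter $a$ is \emph{periodic} if the least periods of the words $h_k(a)$ have a finite upper bound, and \emph{aperiodic} otherwise. These two terms are applied only to branching letters. A letter or word is \emph{wild} if some aperiodic letter is reachable from it, and \emph{tame} otherwise.
\end{definition}

\begin{definition}[Reduced system]
A system is \emph{reduced} if the following hold.
\begin{description}
\item[(R1)] The morphisms $f$ and $g$ are non-erasing, and for each letter $a$ the same letters occur in all the words $g^k(a)$, $k\geq1$.
\item[(R2)] For each letter $a$, either $h_k(a)$ is independent of $k$ or $|h_k(a)|$ is strictly increasing.
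\item[(R3)] The incidence matrix of $g$ is non-degenerate.
\item[(R4)] For each periodic letter $a$ there are words $z,z'$ such that $h_k(a)\in z^*z'$ for all $k$.
\end{description}
A reduced system is \emph{real} if, for each periodic letter $a$, all roots of the LRS $|h_k(a)|$ are positive real numbers.
\end{definition}

In a reduced system a recurrent letter $a$ occurs in $g(a)$, so $h_k(a)$ is a factor of $h_{k+1}(a)$. If $a$ is recurrent and not branching, then $g(a)=xay$ where $a$ is not reachable from $xy$.

\begin{proposition}\label{prop:reduce}
Every system can be effectively made reduced by restricting it and deleting letters $a$ for which every $h_k(a)$ is empty. In a reduced system one can determine the periodic letters.
\end{proposition}
\begin{proof}
This is proved in Appendix~\ref{app:normal}.
\end{proof}

The next observation is what distinguishes D0L from HD0L sequences.

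\begin{proposition}\label{prop:real}
The reduced systems obtained from one D0L sequence, or from a pair of them, are real.
\end{proposition}
\begin{proof}
For each letter $a$ there is an endomorphism $\psi$ of $B^*$ with $h_{k+1}(a)=\psi(h_k(a))$ for all $k$, and this remains true after restriction. If $a$ is periodic, write $h_k(a)=z^{\ell_k}z'$. Then
\[|z|\,\ell_{k+1}+|z'|=|\psi(z)|\,\ell_k+|\psi(z')| .\]
So the only possible roots of $|h_k(a)|$ are $1$ and $|\psi(z)|/|z|$.
\end{proof}

\section{The Coincidence Problem for Tame Words}\label{sec:tame}

\begin{problem}[Coincidence for Tame Words]
Given tame words $u,v$ of a reduced system, compute $E(u,v)$.
\end{problem}

We translate words into numbers, in the spirit of~\cite{RuoZeros,RuoNonsing}. Identify the letters of $B$ with distinct positive integers. The \emph{moments} of $w=b_1\cdots b_L$ are the integers $\mu_i(w):=\sum_{t=1}^Lb_t\,t^i$ for $i\geq0$. Distinct words differ in some moment, because Vandermonde matrices are invertible. Moreover
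\begin{equation}\label{eq:moment}
\mu_i(ww')=\mu_i(w)+\sum_{l=0}^i\binom il|w|^{i-l}\mu_l(w').
\end{equation}

Let $\Gamma$ be a finitely generated multiplicative group of algebraic numbers. Call a sequence of words $(w_k)$ \emph{$\Gamma$-smooth} if there is a constant $k_0$ such that $|w_k|$ and every $\mu_i(w_k)$ are given, for $k\geq k_0$, by computable exponential polynomials with roots in $\Gamma$. It is essential that $k_0$ does not depend on $i$.

By~\eqref{eq:moment}, termwise concatenation preserves $\Gamma$-smoothness. For a fixed word $z$, each $\mu_i(z^\ell)$ is a polynomial in $\ell$. Hence $(z^{\ell_k})$ is $\Gamma$-smooth whenever $\ell_k$ is ultimately an exponential polynomial with roots in $\Gamma$.

\begin{lemma}\label{lem:smooth}
In a reduced system, let $\Gamma$ be generated by the roots of the sequences $|h_k(a)|$ with $a$ periodic. If $u$ is tame then $(h_k(u))$ is $\Gamma$-smooth.
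\end{lemma}
\begin{proof}
It suffices to treat a tame letter $a$, by induction on the number of letters reachable from it. If $a$ is branching then it is periodic, and we use (R4). If $a$ is not recurrent, we use $h_k(a)=h_{k-1}(g(a))$.

Otherwise $h_{k+1}(a)=h_k(x)h_k(a)h_k(y)$, where $(h_k(x))$ and $(h_k(y))$ are $\Gamma$-smooth with some threshold $k_0$. Partial sums of exponential polynomials with roots in $\Gamma$ are again of this form, so $|h_k(a)|$ has the required form for $k\geq k_0$. By~\eqref{eq:moment}, the difference $\mu_i(h_{k+1}(a))-\mu_i(h_k(a))$ is a polynomial in the lengths of the three factors, the moments of $h_k(x)$ and $h_k(y)$, and the moments $\mu_l(h_k(a))$ with $l<i$. Induction on $i$ completes the proof, with the same threshold $k_0$.
\end{proof}

\begin{proposition}\label{prop:tame}
The equality set of two $\Gamma$-smooth HD0L sequences is ultimately periodic and can be computed with a Skolem oracle. If $\Gamma$ consists of positive reals, no oracle is needed.
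\end{proposition}
\begin{proof}
Let $P$ be the number of roots of unity in a number field containing $\Gamma$, so that the $P$-th powers in $\Gamma$ form a torsion-free group. Consider the indices $k\geq k_0$ in one residue class modulo $P$. By Theorem~\ref{thm:equiv} we can decide whether the sequences agree at all of them. If not, search for such an index at which they differ, and for an $i$ such that their $i$-th moments differ there. On this class the difference of the $i$-th moments is a non-zero non-degenerate exponential polynomial, and it is dominated if $\Gamma$ consists of positive reals. List its zeros and compare the words at those indices.
\end{proof}

We shall also need the fact that tame words do not contain large images of aperiodic letters. Write $\Fac(t)$ for the set of all factors of the words $h_k(t)$, $k\geq0$.

\begin{lemma}\label{lem:avoid}
Let $a$ be an aperiodic letter and $s$ a tame word, of the same reduced system or of two different ones. Then $h_k(a)\notin\Fac(s)$ for large $k$.
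\end{lemma}
\begin{proof}
Membership in $\Fac(s)$ is decidable by Proposition~\ref{prop:reg}, and $h_k(a)$ is a factor of $h_{k+1}(a)$. It therefore suffices to show that $\Fac(a)\not\subseteq\Fac(s)$.

As $a$ is branching, for any $w_1,w_2\in\Fac(a)$ some word $w_1xw_2$ lies in $\Fac(a)$. Hence, for languages $L_1,L_2$ closed under taking factors,
\begin{equation}\label{eq:prime}
\Fac(a)\subseteq L_1L_2\quad\Longrightarrow\quad\Fac(a)\subseteq L_1\ \text{ or }\ \Fac(a)\subseteq L_2 .
\end{equation}
Suppose that $\Fac(a)\subseteq\Fac(s)$. By~\eqref{eq:prime} there is a tame letter $b$ with $\Fac(a)\subseteq\Fac(b)$. Choose one from which the fewest letters are reachable. It is not branching, since it would then be periodic. It is recurrent, since otherwise~\eqref{eq:prime} would let us replace it by a letter of $g(b)$. Thus $g(b)=xby$, where $b$ is not reachable from $xy$, and
\[h_k(b)=h_{k-1}(x)\cdots h_0(x)\,f(b)\,h_0(y)\cdots h_{k-1}(y).\]
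By~\eqref{eq:prime} and symmetry, we may assume that every word of $\Fac(a)$ occurs in $h_0(y)h_1(y)\cdots$. It then occurs there infinitely often. If $h_k(y)$ is independent of $k$, this contradicts the aperiodicity of $a$. Otherwise $|h_k(y)|\to\infty$, so $\Fac(a)\subseteq\Fac(yg(y))$, and~\eqref{eq:prime} contradicts the choice of $b$.
\end{proof}

\section{The Coincidence Problem for Arbitrary Words}\label{sec:wild}

\begin{problem}[Coincidence]
Given a system and words $u,v$, decide whether $E(u,v)$ is non-empty and, more generally, compute this set.
\end{problem}

\subsection{Weights and growth classes}

A long periodic factor carries little information about how two words are aligned. We therefore measure words by a \emph{weight} $\wt\colon B^*\to\N$, an additive function that gives each letter weight $0$ or $1$. We require the following of a reduced system with a weight.
\begin{description}
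\item[(N1)] For all $k$, the weight of $h_k(a)$ is zero if $a$ is periodic and positive if $a$ is wild.
\end{description}
Under (N1), the induction of Lemma~\ref{lem:smooth} shows that $\wt(h_k(a))$ is polynomially bounded for tame $a$. For wild $a$ it grows exponentially, so by Theorem~\ref{thm:berstel}
\[\wt(h_k(a))=\Theta\big((k+1)^d\lambda^k\big)\qquad\text{for some }\lambda>1,\ d\in\N .\]
We call $(\lambda,d)$ the \emph{class} of $a$. Classes are ordered lexicographically, and the tame letters form one further class below all the others. The class of a word is the highest class of its letters. If $a$ is wild then $g(a)$ has the same class as $a$.

We call the system \emph{normal} if it also satisfies the following.
\begin{description}
\item[(N2)] For wild $a$, the first letter $a^-$ and the last letter $a^+$ of $g(a)$ have the same class as $a$. Moreover $(a^-)^-=a^-$ and $(a^+)^+=a^+$.
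\item[(N3)] We have $B\subseteq A$, and $f(b)=g(b)=b$ for $b\in B$.
\end{description}

\begin{proposition}\label{prop:normal}
An equality set of a reduced system is effectively obtained, by interleaving and finitely many direct comparisons, from equality sets of normal systems. These systems are real if the given one is.
\end{proposition}
\begin{proof}
This is proved in Appendix~\ref{app:normal}.
\end{proof}

Until the end of Section~\ref{sec:match} we fix a normal system and a wild class $(\lambda,d)$, and we discard all letters of higher class. Letters of this class are \emph{heavy} and the others are \emph{light}. Put $\sigma_k:=(k+1)^d\lambda^k$, so that $\lambda\leq\sigma_{k+1}/\sigma_k\leq2^d\lambda$. Fix a constant $c\geq1$ such that, for all $k$,
\[\wt(h_k(a))\leq c\sigma_k\ \text{ for all }a,\qquad\wt(h_k(a))\geq\sigma_k/c\ \text{ for heavy }a .\]
For light $a$ we have $\wt(h_k(a))=o(\sigma_k)$. Fix also an integer $\gamma$ with $\lambda^\gamma>3c^2$.

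\subsection{Tiles and junctions}

For $k\leq n$, the factorisation $h_n(v)=h_k(g^{n-k}(v))$ divides $h_n(v)$ into \emph{tiles of level $k$}, labelled by the letters of $g^{n-k}(v)$. A tile is heavy or light according to its label. We regard an occurrence of a factor as a closed interval whose endpoints are positions between letters, and we use the same symbol for an interval and for the word it carries.

A \emph{junction} is the interval between two consecutive heavy tiles of the same level; it may carry the empty word. By (N2) it is also the interval between two consecutive heavy tiles of every lower level. Its \emph{level} is the highest level at which it appears. If this level is $m$, the labels at level $m$ form a word $bsb'$, with $b,b'$ heavy and $s$ a word of light letters. We call $bsb'$ the \emph{kind} of the junction. The following facts are immediate.
\begin{itemize}
\item The kind is a factor of $v$ or of $g(a)$ for some heavy $a$, so there are finitely many kinds.
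\item The junction carries the word $h_m(s)$. By (R2), this word is independent of $m$ or has strictly increasing length. We call the kind, and the junction, \emph{constant} or \emph{growing} accordingly. Its class is the class of $s$.
\item At every level below $m$ the two adjacent heavy tiles have labels $b^+$ and $b'^-$.
\item Two junctions of level at least $m$ are separated by a heavy tile of level $m$.
\end{itemize}
For example, let $f$ be the identity and $g(a)=asa$, $g(s)=st$, $g(t)=t$, with all weights equal to $1$. Only $a$ is heavy, and a junction of level $m$ carries $st^m$.

\begin{lemma}\label{lem:geom}
Fix $v$ and $J$, let $n$ be large, and let $n-J\leq k\leq n$. The light tiles of level $k$ in $h_n(v)$ have total weight at most $\sigma_{n-J}/2$. Every interval of weight at least $3c\sigma_k$ contains a heavy tile of level $k$.
\end{lemma}
\begin{proof}
There are boundedly many light tiles of these levels, each of weight $o(\sigma_n)$. An interval that contains no heavy tile of level $k$ overlaps at most two of them, and so has weight less than $3c\sigma_k$.
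\end{proof}

By the choice of $\gamma$, every heavy tile of level $k+\gamma$ has weight greater than $3c\sigma_k$.

Call a heavy letter $a$ a \emph{core} letter if $a$ occurs in $g(b)$ for every heavy letter $b$ of $g(a)$. Consider the graph on heavy letters with an edge from $b$ to each heavy letter of $g(b)$. The core letters are the vertices of its terminal strongly connected components. By (R1), the image under $g$ of each heavy letter contains a core letter.

Let $a$ be a core letter. Comparing weights shows that $g^j(a)$ contains at least two heavy letters for some $j$. Thus $a$ is branching and, being wild, aperiodic. The \emph{kinds of $a$} are those that occur in $g(b)$ for some heavy letter $b$ of $g(a)$. Every junction of $h_n(a)$ has one of these kinds, and each of these kinds occurs in $h_n(a)$ at every level $m\leq n-2$.

The next two lemmas extend familiar properties of primitive morphisms (compare~\cite{Mosse}).

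\begin{lemma}\label{lem:aper}
There is a constant $e$ such that, for all $n$ and all heavy $a$, if $h_n(a)$ is a factor of a power of a word $\pi$ then $\wt(\pi)\geq\sigma_n/e$.
\end{lemma}
\begin{proof}
Clearly $\wt(\pi)\geq1$, which settles any bounded range of $n$. We may assume that $\pi$ is primitive and, by descending one level, that $a$ is a core letter. Let $k$ be least such that $\sigma_k>c\wt(\pi)$. Then $\sigma_k=O(\wt(\pi))$, so we are done if $n\leq k+3$. Assume that $n\geq k+4$. Heavy tiles of level $k$ have greater weight than $\pi$, so those in $h_n(a)$ are longer than $\pi$.

Suppose that all kinds of $a$ are constant. Consider the word formed by two consecutive heavy tiles of level $k$ and the junction between them. It depends only on the kind of the junction and on whether its level exceeds $k$. Every such word occurs in $h_n(a)$ and so has period $|\pi|$. For $m\geq n$ the word $h_m(a)$ is covered by such words, consecutive ones overlapping in more than $|\pi|$ letters. Hence $h_m(a)$ has period $|\pi|$ for all $m\geq n$, contradicting aperiodicity.

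So $a$ has a growing kind. Junctions of this kind occur in $h_n(a)$ at levels $k+1$ and $k+2$, between the same two words of level $k$. As $\pi$ is primitive, the position of a word of length at least $|\pi|$ in a power of $\pi$ is determined modulo $|\pi|$. The lengths of the two junctions are therefore congruent modulo $|\pi|$. They are distinct, so the longer junction has length at least $|\pi|$, and hence weight at least $\wt(\pi)=\Omega(\sigma_k)$. But its weight is $o(\sigma_k)$. This bounds $k$, and so bounds $|\pi|$ by a constant $p$. Since $a$ is aperiodic, we can find $n_0$ such that $h_{n_0}(a)$ has no period at most $p$. Then $n<n_0$.
\end{proof}

\begin{lemma}\label{lem:count}
For a heavy letter $a$ and a word $v$, the number of occurrences of $h_n(a)$ in $h_n(v)$ is bounded independently of $n$.
\end{lemma}
\begin{proof}
Let $\pi$ be the word between the starting points of two occurrences. Then $h_n(a)$ is a prefix of a power of $\pi$, so $\wt(\pi)\geq\sigma_n/e$. The weight of $h_n(v)$ is at most $c|v|\sigma_n$.
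\end{proof}

Call a word of $A^*$ \emph{$\beta$-dense} if it has no more than $\beta$ consecutive light letters. Relations between images of dense words, however long, depend on only a bounded amount of information about the level.

\begin{lemma}\label{lem:transfer}
For each $\beta$ there are a constant $T$ and a colouring of $\N\times B^*$ with $T$ colours having the following property. Let $U,V$ be $\beta$-dense and let $y\,h_k(U)$ be a prefix of $h_k(V)$. Assume either that $y$ is empty, or that $U$ begins with a heavy letter and $y$ is a proper prefix of the image under $h_k$ of the first letter of $V$. If $(k',y')$ has the same colour as $(k,y)$, then $y'h_{k'}(U)$ is a prefix of $h_{k'}(V)$.
\end{lemma}
\begin{proof}
Choose $M$ with $\lfloor M/(\beta+1)\rfloor>(\beta+2)c^2$. Let $Y_k$ consist of the empty word and all $z$ such that $z\,h_k(a)$ is a prefix of $h_k(V')$ for some heavy $a$ and some $V'$ with $|V'|\leq M$. By Lemma~\ref{lem:count}, $|Y_k|$ is bounded. Number the elements of $Y_k$ as $z_1,z_2,\ldots$. The colour of $(k,y)$ records $|Y_k|$, the index of $y$ in $Y_k$ if there is one, and which of the statements
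\[z_i\,h_k(U')=h_k(V')\,z_j,\qquad z_i\,h_k(U')\text{ is a prefix of }h_k(V')\]
are true, for all indices $i,j$ and all $U',V'$ of length at most $M$. There are boundedly many colours.

Write $U=U_1\cdots U_r$ by cutting before each heavy letter that is not the first letter of $U$. Then $|U_i|\leq\beta+1$. For $1\leq i\leq r$ write
\[y\,h_k(U_1\cdots U_{i-1})=h_k(V_1\cdots V_{i-1})\,y_i,\]
with $V_1\cdots V_{i-1}$ the longest possible prefix of $V$. In particular $y_1=y$. The word $y_ih_k(U_i)$ has weight at most $(\beta+2)c\sigma_k$, which is less than the weight of the image of any $M$ consecutive letters of $V$. It is therefore covered by the images of at most $M$ letters following $V_1\cdots V_{i-1}$. Let $V_r$ be the shortest such covering word for $i=r$. Then $y_i\in Y_k$ and $|V_i|\leq M$ for all $i$. We have $y_ih_k(U_i)=h_k(V_i)y_{i+1}$ for $i<r$, and $y_rh_k(U_r)$ is a prefix of $h_k(V_r)$. These statements are recorded in the colour, so they hold at level $k'$ for the corresponding elements of $Y_{k'}$. Composing them gives the result.
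\end{proof}

Taking $y$ and $y'$ to be the empty word $\varepsilon$ and applying the lemma in both directions, we see that for $\beta$-dense $U,V$ the truth of $h_k(U)=h_k(V)$ depends only on the colour of $(k,\varepsilon)$.

\subsection{Locating occurrences}

\begin{proposition}\label{prop:locate}
For a heavy letter $a$ and a word $v$ one can compute a finite set $\F$ of LRS such that, for all $n$, every occurrence of $h_n(a)$ in $h_n(v)$ starts at a position in $\F(n)$.
\end{proposition}

\begin{proof}
We use induction on the class $(\lambda,d)$, so we assume the statement for the lower wild classes. It suffices to consider large $n$, since constant sequences can be added to $\F$. An occurrence carries two tilings: the \emph{upper} one, from $h_n(a)$, and the \emph{lower} one, from $h_n(v)$. For fixed $J$, the endpoints of tiles of level at least $n-J$ are given, relative to their own word, by finitely many LRS in $n$. It is thus enough to express by finitely many LRS the distance from one such upper endpoint to one such lower endpoint.

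By Lemma~\ref{lem:geom}, the occurrence contains a lower tile of level $n-\gamma-1$ labelled by a core letter $b$. This tile contains an upper tile of level $n-2\gamma-2$ labelled by a core letter $a'$. If $b$ has a growing kind, it suffices to locate the first tile in $h_n(a)=h_{n-\gamma-1}(g^{\gamma+1}(a))$. Otherwise we locate the second tile in the first. After renaming, two cases remain.

\medskip\noindent
\textbf{Case 1: $v=g^{\gamma+1}(b)$, and $a,b$ are core letters with only constant kinds.}
All the words $g^j(a)$ and $g^j(v)$ are then $\beta$-dense for one constant $\beta$. We describe positions as in~\cite{DT}. Suppose that a letter of $h_n(v)$ lies in tiles labelled $b_n,\ldots,b_0$ at levels $n,\ldots,0$. The prefix preceding it is
\begin{equation}\label{eq:address}
h_n(x_n)\,h_{n-1}(x_{n-1})\cdots h_0(x_0)\,z,
\end{equation}
where $x_nb_n$ is a prefix of $v$, each $x_ib_i$ with $i<n$ is a prefix of $g(b_{i+1})$, and $z$ is a proper prefix of $f(b_0)$. The \emph{address} of the letter is the string
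\[(x_n,b_n)\,(b_n,x_{n-1},b_{n-1})\cdots(b_1,x_0,b_0)\,(b_0,z)\]
over a finite alphabet. Let $L$ be the set of addresses of first letters of occurrences of $h_n(a)$ in $h_n(v)$, taken over all $n$.

Split an address as $XY$, where $X$ ends with the symbol that records $x_k$. Then $X$ determines $j=n-k$ and a suffix $V$ of $g^j(v)$ beginning with $b_k$. The string $Y$ determines $k$, $b_k$ and a proper prefix $y$ of $h_k(b_k)$. We have $XY\in L$ if and only if $y\,h_k(g^j(a))$ is a prefix of $h_k(V)$. By Lemma~\ref{lem:transfer}, this depends on $Y$ only through $b_k$ and the colour of $(k,y)$. So $L$ has boundedly many right quotients and is regular, with a known bound on the size of its minimal automaton. Since membership in $L$ is decidable, this automaton can be computed.

By Lemma~\ref{lem:count}, $L$ has boundedly many strings of each length. It is therefore effectively a finite union of sets $XY^*Z$~\cite{PS,Shallit}. When $Y$ is non-empty, the length of the word~\eqref{eq:address} attached to $XY^iZ$ is an LRS in $i$, and $n$ runs through an arithmetic progression. Extending by zero to the other values of $n$ gives the required LRS.

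\medskip\noindent
\textbf{Case 2: $a$ is a core letter with a growing kind, and $v$ is arbitrary.}
Let $k=n-J$. We shall choose a constant $R\geq3$, then $J$, and finally the threshold for $n$. The bounds in Steps 1 and 2 do not depend on $R$ or $J$.

\smallskip\noindent
\emph{Step 1: many junctions are aligned in the same way.}
For each $m$ with $k+2\gamma<m\leq n-2$ choose an upper junction $I$ of level $m$ and of the given growing kind. Each of the two upper heavy tiles of level $k+\gamma$ adjacent to $I$ contains a lower heavy tile of level $k$. Let $X$ run from the start of the first of these lower tiles to the end of the second. Then
\begin{equation}\label{eq:X}
\wt(X)\leq3c\sigma_{k+\gamma}<\sigma_{k+2\gamma}/c .
\end{equation}
Write $X=y_1Iy_2$. The word $y_1$ is a suffix of a heavy tile of level $k+\gamma$ and begins with $h_k(b)$ for some heavy $b$. By Lemma~\ref{lem:count} it takes boundedly many values as $m$ varies. The same holds for $y_2$.

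By~\eqref{eq:X}, the interval $X$ contains boundedly many lower heavy tiles of level $k$, and at most one of the junctions between them has level above $k+2\gamma$. If none has, then $X=h_k(V)$ with $|V|$ bounded, so $|I|$ takes one of boundedly many values. As the kind of $I$ is growing, this happens for boundedly many $m$. For every other $m$ we have $X=y_1'I'y_2'$, where $I'$ is a lower junction of level above $k+2\gamma$ and $y_1',y_2'$ are images under $h_k$ of words of bounded length.

Hence, if $J$ is large enough in terms of $R$, there are $R$ values of $m$ that give the same $y_1,y_2,y_1',y_2'$ and the same kind of $I'$. Numbering the junctions by increasing $m$, we have
\[y_1\,I_i\,y_2=y_1'\,I_i'\,y_2'\qquad(1\leq i\leq R).\]
The word $\rho$ between the left endpoints of $I_i$ and $I_i'$ is independent of $i$, and so is the word $\rho'$ between their right endpoints. The differences $|I_i|-|I'_i|$ and $\wt(I_i)-\wt(I_i')$ are independent of $i$ too. In particular the levels of the $I_i'$ are strictly increasing.

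\smallskip\noindent
\emph{Step 2: there is a constant $e'$ such that each of $\rho,\rho'$ is a product of at most $e'$ factors of $I_2$ or $I'_2$.}
We treat $\rho$ and assume that $I_i$ starts no later than $I_i'$; the other cases are symmetric. The heavy tiles of level $k+2\gamma$ that follow $I_1$ and $I_2$ carry the same word $x$. By~\eqref{eq:X} we have $\wt(\rho)<\wt(x)$, so $\rho$ is a prefix of both $I_1x$ and $I_2x$.

If $|\rho|\leq|I_2|$ there is nothing to prove. Otherwise $I_2=I_1\pi$ with $\pi$ non-empty, and $\rho=I_1x_1$ where $x_1$ is a prefix of both $x$ and $\pi x$. Thus $x_1$ is a prefix of a power of $\pi$. Let $l$ be least such that $x_1$ is a prefix of the first tile of level $l$ in $x$. If $l=0$ then $|x_1|$ is bounded. If $l>0$ then $x_1$ contains a heavy tile of level $l-1$, so $\wt(\pi)\geq\sigma_{l-1}/e$ by Lemma~\ref{lem:aper}, while $\wt(x_1)\leq c\sigma_l$. In both cases $x_1$ is a prefix of a bounded power of $\pi$, as required.

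\smallskip\noindent
\emph{Step 3: the case in which both kinds are tame.}
By~\eqref{eq:X}, $\rho$ is a suffix of the heavy tile of level $k+2\gamma$ that precedes whichever of $I_1,I'_1$ starts later. Let $l$ be least such that $\rho$ is a suffix of the last tile of level $l$ in it. If $l>0$ then $\wt(\rho)\geq\sigma_{l-1}/c$, so one of the factors from Step 2 has weight at least $\sigma_{l-1}/(ce')$. Apply Lemma~\ref{lem:geom} to that tile of level $l$. For a constant $j$ and large $l$, the factor contains $h_{l-j}(b)$ for a core letter $b$. But it is a factor of a tame junction, so Lemma~\ref{lem:avoid} bounds $l$. Hence $|\rho|$ is bounded. This is the distance between an upper and a lower endpoint of level at least $n-J$, so we are done.

\smallskip\noindent
\emph{Step 4: the case in which one of the kinds is wild.}
Let $(I_i^*)$ be whichever of the families $(I_i)$ and $(I_i')$ has the greater weights, taking either in case of equality. All their levels lie between $n-J$ and $n$. So for large $n$ the class $C$ of $I_i^*$ is at least that of the other family. In particular $C$ is wild, and it is lower than $(\lambda,d)$.

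The levels of the $I_i^*$ increase strictly, and weights in class $C$ grow exponentially. We can therefore choose $R$, in advance and for all kinds at once, so that $\wt(I_R^*)\geq4e'\wt(I_2^*)$. By Step 2,
\[\wt(\rho)+\wt(\rho')\leq2e'\wt(I_2^*)\leq\tfrac12\wt(I_R^*).\]
Thus $I_R\cap I_R'$ carries at least half the weight of $I_R^*$. Apply Lemma~\ref{lem:geom} for the class $C$ to $I_R^*$, whose level is at least $k$. For a constant $j$, the intersection contains a tile of $I_R^*$ of class $C$ and level $k-j$. This tile occurs inside the other junction, which carries a word $h_{k-j}(g^i(s))$ with $i\leq J+j$ and $s$ one of finitely many words of class at most $C$. By the induction hypothesis, its position in that junction is given by finitely many LRS. This is again a distance between an upper and a lower endpoint.
\end{proof}

\subsection{Matching junctions}\label{sec:match}

Let $u$ and $v$ begin and end with heavy letters. For $n\in E(u,v)$, the word $h_n(u)=h_n(v)$ has two tilings, which we call its two \emph{sides}.

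\begin{lemma}\label{lem:match}
There are constants $D$ and $W$ such that, for every $J$, the following holds for large $n\in E(u,v)$. Each growing junction $I$ of level $m\geq n-J$ has a unique \emph{partner}: a growing junction of the other side whose level differs from $m$ by less than $W$ and whose endpoints are within $D$ positions of the corresponding endpoints of $I$. Partners occur in the same order on the two sides.
\end{lemma}

\begin{proof}
Let $I=[p,q]$. We first derive two facts from Proposition~\ref{prop:locate}.

(a) Let $I'=[p',q']$ be a junction of the other side. Suppose that $I$ and $I'$ have level at least $l+\gamma$ and that the interval between $p$ and $p'$ has weight at most $2c\sigma_l$. If $p\leq p'$, then comparing weights shows that the heavy tile of level $l$ preceding $I$ lies inside the heavy tile of level $l+\gamma$ preceding $I'$. If $p'<p$ the roles are exchanged. Hence $p'-p\in\F_1(l)$ for a fixed computable finite set $\F_1$ of LRS. We include in $\F_1$ the sequences for the analogous statement about $q'-q$. Let $W_1$ and $D$ be the constants given by Lemma~\ref{lem:const} for $\F_1$, and put $G:=\gamma+W_1$.

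(b) For $k\leq m$ let $X_k$ be the union of $I$ and the two adjacent heavy tiles of level $k$. If $X_k$ lies inside a heavy tile of level $k+G$ of the other side, then locating the two small tiles in the large one shows that $q-p\in\F_2(k)$, for a fixed computable finite set $\F_2$. Let $W$ and $D_2$ be the constants given by Lemma~\ref{lem:const} for $\F_2$.

Now fix $J$ and let $n$ be large. Since $I$ is growing, $q-p>D_2$. So there is a $k$ with $m-G-W<k\leq m-G$ and $q-p\notin\F_2(k)$. By (b), $X_k$ meets a junction $I'=[p',q']$ of the other side whose level $m'$ satisfies $m'\geq k+G>m-W$. By Lemma~\ref{lem:geom}, the interval between $p$ and $p'$ has weight at most
\[c\sigma_k+\wt(I)+\wt(I')\leq2c\sigma_k,\]
and so does the interval between $q$ and $q'$. Thus (a) applies for every $l$ with $k\leq l<k+W_1$, and Lemma~\ref{lem:const} gives $|p'-p|\leq D$ and $|q'-q|\leq D$.

In particular $I'$ is longer than any constant junction, so it is growing. Apply the same argument to $I'$, with $J+W$ in place of $J$. It yields a junction $I''$ on the side of $I$, of level above $m'-W$, whose endpoints are within $2D$ of those of $I$. For large $n$, distinct junctions of one side that have level at least $n-J-2W$ are more than $2D$ positions apart. Hence $I''=I$ and $|m-m'|<W$. The same separation gives uniqueness and the statement about order.
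\end{proof}

\begin{proposition}\label{prop:step}
Suppose that $E(s,s')$ is ultimately periodic for all words $s,s'$ of light letters. Then $E(u,v)$ is ultimately periodic for all words $u,v$. It can be computed from the sets $E(s,s')$ for a computable finite list of light pairs.
\end{proposition}

\begin{proof}
Replacing $u,v$ by $aua,ava$ with $a$ heavy, we may assume that both words begin and end with heavy letters. Let $D,W$ be as in Lemma~\ref{lem:match}. Consider equations
\begin{equation}\label{eq:edge}
y\,h_k(U)=h_k(V)\,y'
\end{equation}
in the free group on $B$, where each of $y,y'$ is a word of length at most $D$ or the inverse of such a word. By (N3), moving the inverses to the other side turns~\eqref{eq:edge} into an equation $h_k(z_1Uz_2)=h_k(z_3Vz_4)$, where the $z_i$ are light words of length at most $D$ that depend only on $y,y'$.

We single out two families of such equations.
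\begin{enumerate}
\item The first has $U=g^i(s)$ and $V=g^{i'}(s')$, where $i,i'<W$ and $s,s'$ are the light parts of kinds. This family is finite. By hypothesis there are $P$ and $N_0$ such that, for $k\geq N_0$, the truth of each member depends only on $k\bmod P$.
\item Let $\beta\geq D$ bound the lengths of the words $g^i(s)$, where $s$ is the light part of a kind and either $i<W$ or the kind is constant. The second family has $U,V$ any $\beta$-dense words that begin and end with heavy letters. By Lemma~\ref{lem:transfer}, the truth of each member depends only on the colour of $(k,\varepsilon)$, and there are $T$ colours.
\end{enumerate}
The \emph{type} of $k$ consists of this colour and $k\bmod P$. There are at most $J:=TP$ types. Choose $N\geq N_0$ such that Lemma~\ref{lem:match} holds for this $J$ and all $n\geq N$. We claim that, if $k,k'\geq N$ have the same type and $0\leq j<J$, then
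\begin{equation}\label{eq:shift}
k+j\in E(u,v)\quad\Longrightarrow\quad k'+j\in E(u,v).
\end{equation}

Let $n=k+j\in E(u,v)$. On both sides, mark every growing junction of level at least $k+W$, together with its partner. The marked junctions have level at least $k$ and are paired off in order. They give factorisations
\[g^j(u)=U_0S_1U_1\cdots S_rU_r,\qquad g^j(v)=V_0S_1'V_1\cdots S_r'V_r,\]
where $h_k(S_i)$ and $h_k(S'_i)$ are the $i$-th pair of marked junctions. Unmarked junctions are constant or have level below $k+W$. So the $U_i$ and $V_i$ are $\beta$-dense, and they begin and end with heavy letters.

Corresponding cuts in the two factorisations are at most $D$ positions apart in $h_n(u)$. Thus, if $u'$ and $v'$ are corresponding prefixes, then $h_k(v')^{-1}h_k(u')$ is a word of length at most $D$ or the inverse of one. The equality $h_k(g^j(u))=h_k(g^j(v))$ therefore splits into a chain of equations~\eqref{eq:edge}, one for each pair $(U_i,V_i)$ and one for each pair $(S_i,S_i')$. In this chain the $y'$ of each equation is the $y$ of the next, and the first $y$ and the last $y'$ are empty.

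The equations for $(U_i,V_i)$ belong to the second family, so they remain true with $k'$ in place of $k$. The equation for $(S_i,S_i')$ is a member of the first family evaluated at some level $l\geq k$, namely the lower of the levels of the two junctions. That member is also true at level $l+k'-k$, which says that the equation for $(S_i,S_i')$ is true with $k'$ in place of $k$. Composing the chain gives $h_{k'}(g^j(u))=h_{k'}(g^j(v))$. This proves~\eqref{eq:shift}.

By~\eqref{eq:shift} and symmetry, the characteristic sequence of $E(u,v)$, read from index $N$ on, has at most $J$ factors of length $J$. We finish with the argument of Morse and Hedlund~\cite{MH}. For some $l<J$ this sequence has equally many factors of lengths $l$ and $l+1$. Each factor of length $l$ then determines the next symbol, so the sequence has preperiod and period at most $J$. Thus $E(u,v)$ has period $J!$ from $N+J$ on, and it is found by comparing $h_n(u)$ with $h_n(v)$ for $n<N+J+J!$.
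\end{proof}

\subsection{Algorithm}

Given two HD0L sequences, we compute their equality set as follows.
\begin{enumerate}
\item Generate both sequences by one system, and pass to normal systems by Propositions~\ref{prop:reduce} and~\ref{prop:normal}. Carry out the remaining steps in each of these.
\item If the two words $u,v$ are tame, compute $E(u,v)$ by Lemma~\ref{lem:smooth} and Proposition~\ref{prop:tame}.
\item Otherwise let the heavy letters be those in the class of $uv$. Recursively compute the equality sets of the light pairs required by Proposition~\ref{prop:step}, and obtain $E(u,v)$ from them.
\end{enumerate}
The class decreases with each recursive call, so the procedure terminates. Only the second step consults the oracle. For D0L sequences all the systems are real, by Propositions~\ref{prop:real} and~\ref{prop:normal}, and the oracle is not needed. We have proved the following.

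\begin{theorem}\label{thm:main}
The equality set of two D0L sequences is ultimately periodic and computable. The equality set of two HD0L sequences is ultimately periodic and computable with an oracle for the Skolem Problem.
\end{theorem}

For instance, reversing every term of a D0L sequence gives another D0L sequence. It is therefore decidable whether a D0L language contains a palindrome.

\section{The Intersection Problem for D0L Languages}\label{sec:inter}

\begin{problem}[D0L Intersection]
Given endomorphisms $g,g'$ of $A^*$ and words $u,v$, decide whether $g^n(u)=g'^m(v)$ for some $n,m\in\N$.
\end{problem}

The two indices are now independent. In most cases letter counts confine the solutions to a line, where Theorem~\ref{thm:main} applies; the use of Baker's theorem for this purpose goes back to Mignotte~\cite{Mignotte}. The example in the introduction shows that a different argument is needed when one sequence grows polynomially and the other exponentially. There we count blocks of bounded letters, as in the work of Pansiot~\cite{Pansiot}.

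\begin{theorem}\label{thm:inter}
The intersection of finitely many D0L languages is effectively a finite union of D0L languages. In particular, it is decidable whether it is empty and whether it is finite.
\end{theorem}

\begin{proof}
It suffices to treat two languages, with sequences $x_n=g^n(u)$ and $y_m=g'^m(v)$. A \emph{solution} is a pair $(n,m)$ with $x_n=y_m$. A single word forms a D0L language, and membership in a D0L language is decidable by Proposition~\ref{prop:reg}. We may therefore discard initial terms and split either sequence into residue classes. So we assume that both incidence matrices are non-degenerate. By Theorem~\ref{thm:berstel} we can decide whether the lengths are bounded, and list the language if they are. We may thus assume that both length sequences tend to infinity, with
\[|x_n|=\Theta(n^d\lambda^n),\qquad|y_m|=\Theta(m^{d'}\lambda'^m),\qquad1\leq\lambda\leq\lambda' .\]
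Only solutions with $n$ and $m$ both large need be considered.

A \emph{form} is a linear combination of letter counts with real algebraic coefficients. Each letter count of $x_n$ is at most $|x_n|$ and is ultimately zero or dominated. Hence every form $\alpha$ satisfies
\begin{equation}\label{eq:form}
\alpha(x_n)=Q(n)\lambda^n+O(\theta^n)
\end{equation}
for a polynomial $Q$, possibly zero, and some $\theta<\lambda$. If $\lambda=1$ the error term is ultimately zero. The sequences $\alpha(x_n)$ form a vector space that is closed under the shift and contains $|x_n|$. Applying a suitable polynomial in the shift, we see that it contains $\lambda^n$. If $\lambda=1$ it also contains the sequence $n$, which is given by a form with rational coefficients. The same remarks apply to $(y_m)$.

\medskip\noindent
\textbf{Case 1: $\lambda>1$.}
For a solution put $\xi:=\lambda^n/\lambda'^m$. Equality of lengths gives $n=\Theta(m)$ and $m^{-O(1)}\leq\xi\leq m^{O(1)}$. Evaluate on $x_n=y_m$ the form that gives $\lambda^n$ and the form that gives $\lambda'^m$. By~\eqref{eq:form} and its counterpart for $(y_m)$,
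\[\xi=Q(m)+O(\eta^m),\qquad\xi^{-1}=Q'(n)+O(\eta^m)\]
for fixed polynomials $Q,Q'$ and some $\eta<1$. A large solution can exist only if $Q$ and $Q'$ are non-zero, and it then satisfies $Q(m)Q'(n)=1+o(1)$. So either there are no large solutions or $Q$ is a constant $r>0$. In the latter case Theorem~\ref{thm:baker} shows that every large solution satisfies $\lambda^n\lambda'^{-m}=r$.

Since $\lambda,\lambda'>1$, the pairs in $\N^2$ satisfying this equation form either a computable finite set or a computable set $\{(n_0+pi,\,m_0+qi):i\in\N\}$ with $p,q\geq1$. Apply Theorem~\ref{thm:main} to $(x_{n_0+pi})_i$ and $(y_{m_0+qi})_i$. The terms of a D0L sequence indexed by an ultimately periodic set form a finite union of D0L languages.

\medskip\noindent
\textbf{Case 2: $\lambda=\lambda'=1$.}
The forms that give $n$ and $m$ show that large solutions satisfy $n=Q(m)$ and $m=Q'(n)$ for fixed rational polynomials $Q,Q'$. If $Q'\circ Q$ is not the identity, then $m$ is bounded. Otherwise $Q$ has degree one, the solutions lie on a line, and we finish as in Case 1.

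\medskip\noindent
\textbf{Case 3: $\lambda=1<\lambda'$.}
Let $\Delta$ be the set of letters with a finite orbit under $g$. Replacing $g$ by a power, assume that $g^2(b)=g(b)$ for $b\in\Delta$ and that, for each letter $b$, the same letters occur in all $g^k(b)$ with $k\geq1$. No letter reachable from $u$ is branching, since $\lambda=1$. So each reachable recurrent letter $b\notin\Delta$ satisfies $g(b)=sbt$, where $b$ is not reachable from $st$. Call $b$ \emph{plain} if $st\in\Delta^*$. In that case $g^i(b)=g(s)^{i-1}sbt\,g(t)^{i-1}$ for $i\geq1$.

Suppose that all recurrent letters outside $\Delta$ that are reachable from a word $w$ are plain. A letter of $g^{|A|}(w)$ outside $\Delta$ has a recurrent ancestor outside $\Delta$, and so is itself plain. Hence there are words $w_l$ and $z_l\in\Delta^+$ such that
\begin{equation}\label{eq:linear}
g^{|A|+1+i}(w)=w_0z_1^iw_1\cdots z_r^iw_r\qquad(i\geq0),
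\end{equation}
with $r\geq1$ if $w\notin\Delta^*$.

Suppose first that some recurrent letter $b\notin\Delta$ reachable from $u$ is not plain. Choose one from which no other such letter is reachable. By symmetry assume that $g(b)=sbt$ with $t\notin\Delta^*$, so that~\eqref{eq:linear} applies to $t$. A \emph{gap} of a word is a factor in $\Delta^*$ that is immediately preceded and followed by letters outside $\Delta$. For $i\leq n-4$ the word $x_n$ contains $g^i(t)g^{i+1}(t)g^{i+2}(t)$. For large $i$, the power of $z_1$ in the middle factor lies in a gap whose length is a strictly increasing affine function of $i$. So $x_n$ has at least $n-O(1)$ distinct gaps.

On the other hand, $y_m$ has $O(m)$ distinct gaps. Indeed, take the lowest common ancestor, in the derivation tree of $y_m$, of the two letters that delimit a gap. The gap is determined by the label and level of this node and by the two children that lead to those letters. A solution therefore has $n=O(m)$, whence $\lambda'^m\leq m^{O(1)}$, and $m$ is bounded.

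Suppose finally that~\eqref{eq:linear} applies to $u$. After discarding initial terms we have $x_n=w_0z_1^nw_1\cdots z_r^nw_r$. Pass to reduced systems for each of the two sequences. This preserves the shape of $x_n$, so $|x_n|=pn+q$ with $p\geq1$. The word generating $(x_n)$ is tame, since it has polynomial growth. If the word generating $(y_m)$ is wild, then Lemma~\ref{lem:avoid} shows that there are no large solutions. If it is tame, then $(y_m)$ is $\Gamma$-smooth for a group $\Gamma$ of positive reals, by Proposition~\ref{prop:real} and Lemma~\ref{lem:smooth}.

In this last situation every solution has $n=\ell_m:=(|y_m|-q)/p$. Splitting into residue classes, and discarding initial terms and the classes on which $\ell_m$ is not an integer, we may assume that $\ell_m\in\N$ for all $m$. Then $(x_{\ell_m})_m$ is $\Gamma$-smooth. Each $z_l^{\ell_m}$ is obtained from $y_m$ by a deterministic finite transducer. So, after a further splitting, $(x_{\ell_m})_m$ is a termwise concatenation of HD0L sequences by Lemma~\ref{lem:transducer}, and is itself HD0L. Proposition~\ref{prop:tame} computes the ultimately periodic set $\{m:x_{\ell_m}=y_m\}$ without an oracle. The corresponding terms $y_m$ form the intersection.
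\end{proof}

\section{Hardness in the HD0L Case}

\begin{problem}[HD0L Coincidence]
Given HD0L sequences $(x_n)$ and $(y_n)$, decide whether $x_n=y_n$ for some $n$.
\end{problem}

A classical encoding of linear recurrences by growth functions (see~\cite{SS}) shows that the oracle in Theorem~\ref{thm:main} is exactly what this problem requires.

\begin{theorem}\label{thm:hard}
HD0L Coincidence is Turing equivalent to the Skolem Problem.
\end{theorem}
\begin{proof}
One reduction is given by Theorem~\ref{thm:main}. For the other, write an LRS as $\varphi(n)=x^\top M^ny$ with integer entries. Split $M=M_+-M_-$ and $y=y_+-y_-$ into non-negative parts. Then
\[\varphi(n)=\begin{pmatrix}x^\top&-x^\top\end{pmatrix}\begin{pmatrix}M_+&M_-\\M_-&M_+\end{pmatrix}^n\begin{pmatrix}y_+\\y_-\end{pmatrix}.\]
Let $g$ have the displayed block matrix as its incidence matrix, and let $u$ have the column vector as its letter counts. Write the row vector as a difference of two non-negative vectors, and let $f_1,f_2$ be the morphisms to a one-letter alphabet with these vectors of image lengths. Then $\varphi(n)=0$ if and only if $f_1(g^n(u))=f_2(g^n(u))$.
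\end{proof}

The preprints~\cite[Theorem~1.1]{Baccetti}, \cite[Corollary~1.2]{JianHe} and~\cite[Theorem~1]{Krav} each state that the Skolem Problem for integer LRS of arbitrary order is decidable. With that result, Theorem~\ref{thm:hard} shows that HD0L Coincidence is decidable.

\section{Further Work}

We have not estimated the running time of our algorithms. Several constants are found by search, and the period obtained in Proposition~\ref{prop:step} can grow sharply from one class to the next. It would be interesting to know how late the first coincidence of two D0L sequences can occur.

Theorem~\ref{thm:inter} does not cover HD0L languages. Over a one-letter alphabet their intersection problem already includes the solvability in natural numbers of $Q(n)=Q'(m)$, for polynomials $Q,Q'$ over $\N$, so it calls for further Diophantine input. Another natural question concerns endomorphisms of free groups. There cancellation destroys the tilings on which our argument rests.

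\appendix

\section{Reduced and Normal Systems}\label{app:normal}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
Each property arranged below is preserved by further restriction. Restrict so that the Boolean incidence matrix of $g$ is idempotent and so that, for each letter $a$, the word $h_k(a)$ is empty for all $k$ or for none. Letters of the first type produce only letters of that type, so they can be deleted everywhere. This gives (R1). A further power of $g$ gives (R3). By Theorem~\ref{thm:berstel}, each sequence $|h_k(a)|$ is now ultimately strictly increasing or ultimately constant. In the second case $h_k(a)$ takes finitely many values, and Proposition~\ref{prop:reg} lets us make it constant. This gives (R2).

Let $a$ be branching. Choose $j$ with $g^j(a)=xat$, where $a$ occurs in $t$, and consider
\[\mathbf w=f(a)\,h_0(t)\,h_j(t)\,h_{2j}(t)\cdots .\]
This word has the form required by Theorem~\ref{thm:durand}: extend $g^j$ by a new letter $a_0\mapsto a_0t$ and put $f(a_0)=f(a)$. Each prefix of $\mathbf w$ is a factor of some $h_k(a)$, and each $h_k(a)$ occurs infinitely often in $\mathbf w$. So $a$ is periodic exactly when $\mathbf w$ is ultimately periodic, which is decidable.

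The words having a period at most $p$ form a finite union of languages $z^*z'$. If $a$ is periodic, Proposition~\ref{prop:reg} lets us find a $p$ for which all $h_k(a)$ lie in this union, and then restrict so that they all lie in one of its members. This gives (R4).
\end{proof}

We use the standard product with a finite transducer (compare~\cite{Dekking}).

\begin{lemma}\label{lem:transducer}
Given a system and a complete deterministic finite transducer, one can restrict the system so that the outputs on the words $h_k(u)$ form an HD0L sequence.
\end{lemma}
\begin{proof}
Restrict so that the action of each $h_k(a)$ on the set $Q$ of states is independent of $k$, and denote it by $q\mapsto q\cdot a$. For $w=a_1\cdots a_r$ and $q\in Q$ put $w_q:=(q_1,a_1)\cdots(q_r,a_r)$, where $q_1=q$ and $q_{i+1}=q_i\cdot a_i$. Define a system on $Q\times A$ by letting $\tilde g(q,a)=g(a)_q$ and letting $\tilde f(q,a)$ be the output on $f(a)$ from state $q$. By induction on $k$, the word $\tilde h_k(w_q)$ is the output on $h_k(w)$ from state $q$.
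\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
\emph{Property (N1).} Let $p\geq1$ bound the least periods of all $h_k(a)$ with $a$ periodic. Annotate each letter of a word with weight $0$ if it ends a factor of length $2p$ having a period at most $p$, and with weight $1$ otherwise. The annotation is injective and is performed by a deterministic transducer. The construction of Lemma~\ref{lem:transducer} therefore preserves equality sets. Apply it and reduce the resulting system.

If a letter $(q,a)$ is branching then so is $a$, and the images of $(q,a)$ are annotated images of $a$ along an arithmetic progression of levels. Suppose that $a$ is periodic. These images then have weight less than $2p$. A branching letter with an image of positive weight has images of unbounded weight, so here all weights are zero and $(q,a)$ is periodic.

Suppose instead that $a$ is aperiodic. Then so is $(q,a)$. In an annotated word of weight zero, each factor of length $2p$ has a period at most $p$. By the theorem of Fine and Wilf, consecutive such factors have the same least period, so the whole word has this period if its length is at least $2p$. Hence the images of $(q,a)$ have positive weight at large levels. The same follows for every wild letter, and one more restriction gives (N1).

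\medskip\noindent
\emph{Property (N2).} We remove slowly growing prefixes and suffixes from the images of letters, much as in recompression~\cite{Jez}. Treat the wild classes from the highest to the lowest, and let $C$ be the current one. For a letter $a$ of class $C$, let $a'$ and $a''$ be the first and last letters of class $C$ in $g(a)$. Let $x_a$ be the prefix of $g(a)$ before the first and $y_a$ the suffix after the last. Restrict so that the maps $a\mapsto a'$ and $a\mapsto a''$ are idempotent.

Introduce new letters $L_a,R_a$. Let $\theta$ be the morphism that sends each letter $a$ of class $C$ to $L_aaR_a$ and fixes the other letters. Define $\hat g(b)=\theta(g(b))$ for old letters $b$ outside $C$. For $a$ of class $C$, define $\hat g$ by
\[\hat g(L_a)=x_aL_{a'},\qquad\hat g(R_a)=R_{a''}y_a,\qquad\theta(g(a))=\hat g(L_a)\,\hat g(a)\,\hat g(R_a).\]
Let $\hat f$ agree with $f$ on the old letters and erase the new ones. Then $\hat g\theta=\theta g$ and $\hat f\theta=f$, so $\hat h_k\theta=h_k$. Equality sets are therefore preserved when $u,v$ are replaced by $\theta(u),\theta(v)$.

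Old letters outside $C$ keep their images. The new letters are not branching. We have
\[\hat h_k(L_a)=h_{k-1}(x_a)\,h_{k-2}(x_{a'})\cdots h_0(x_{a'}),\]
so $L_a$ has the class of $x_ax_{a'}$. This is the tame class or an existing wild class below $C$. The same holds for $R_a$, and hence the weights of the images of $a$ keep their order of growth.

An old letter is branching for $\hat g$ exactly when it is branching for $g$. If $a$ is branching and of class $C$, then it is aperiodic and occurs three times in some $g^j(a)$. The middle occurrence shows that $\hat h_{k+j}(a)$ contains $h_k(a)$, so $a$ remains aperiodic. Thus the periodic letters and their images are unchanged. After reducing the system and discarding initial levels, (N1) holds again.

Now $\hat g(a)$ begins with $a'$ and ends with $a''$, so (N2) holds for the class $C$. It continues to hold for the higher classes, whose letters are fixed by $\theta$, and it is preserved by restriction. No new wild class has been created, so the process terminates.

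\medskip\noindent
\emph{Property (N3).} Adjoin the letters of $B$ to $A$ as new letters fixed by $f$ and $g$, and restrict again to retain (R3).

\medskip
Throughout the construction, the length sequence of each periodic letter is an arithmetic subsequence of that of a periodic letter of the given system. Hence the resulting systems are real if the given one is.
\end{proof}

\end{document}
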